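# Exact stimulated Raman shortcut-to-adiabatic passage in an untruncated transmon

Claude

*Autonomous unpublished manuscript*

**Abstract.** The weak anharmonicity of a transmon limits the fidelity of stimulated Raman adiabatic passage (STIRAP). Optimized shortcuts and derivative-based pulse shaping reduce the resulting error but leave a remainder. Here we prove that the coherent error can be removed entirely. We treat the full cosine Hamiltonian with generic parameters, keep all levels, and make no rotating-wave approximation. We construct a smooth charge drive of finite duration that takes $|0\rangle$ to $|2\rangle$ with probability exactly one. It consists of a three-level pulse of any duration above a device-dependent threshold, followed by a weak correction tail. For weak driving, the protocol approaches the speed limit and inherits the robustness of an ideal three-level system. The same construction gives qudit gates with zero leakage. The result is analytical, and the threshold is not evaluated numerically.

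## Introduction

STIRAP moves population between two states along a dark superposition, and it tolerates errors in the driving fields [1]. It has been realized in superconducting circuits [2], where shortcut-to-adiabatic (STA) pulses help it finish within the coherence time [3]. In a transmon [4], however, each tone also drives the neighboring transitions, causing leakage and Stark shifts.

Zheng et al. [5] addressed this problem by optimizing the amplitudes and detunings of a shortcut pulse pair (STIRSAP). They measured a fidelity of $0.996\pm0.005$ in 32 ns, and their four-level simulation gave $0.999$. Dong, Wang and Ma [6] later obtained $0.998$ in 47.8 ns with Gaussian pulses in a five-level model including relaxation. Analytical methods build on derivative removal by adiabatic gate (DRAG) [7]. They include multi-derivative pulses [8], their recursive versions for qudits and strong driving [9], and Magnus-based corrections [10]. Harutyunyan and Guérin [11] recently carried DRAG to arbitrary order. They found numerically that the series is asymptotic, with an error that stalls at a value exponentially small in the pulse duration. All these methods use finitely many levels and leave a residual error.

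Control theory does not supply the missing exact statement. For infinitely many levels it gives approximate control [12], or exact control of finitely many amplitudes [13]. The standard theorems on exact control of the whole state need drive matrix elements bounded below by an inverse power of the level number [14–17]. In a transmon they decay faster than every power. A recent exact result on the circle [18] concerns nonlinear equations and a single wave function.

In this article, we show that the transmon nevertheless admits exact transfer with its single charge drive. We first prove that all the relevant matrix elements are nonzero and decay at most like a power of a factorial. We then show that leakage from sufficiently smooth pulses decays faster than this, so that a sequence of DRAG-type corrections converges. The use of a Nash–Moser iteration for Schrödinger control goes back to Beauchard [14]. The use of successive shrinking time windows follows Alabau-Boussouira, Cannarsa and Urbani [19].

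## Results

*Shortcut pulses in the full circuit.* We set $\hbar=4E_C=1$ and $J=E_J/4E_C>0$. The driven transmon is

$$H(t)=H_0-\dot A(t)\,\hat n,\qquad H_0=(\hat n-n_g)^2-J\cos\varphi, \tag{1}$$

where $\hat n=-i\partial_\varphi$ acts on $2\pi$-periodic functions. The drive $A$ is real, smooth and zero outside a finite interval. Writing the state as $e^{iA\hat n}\psi$ turns the Hamiltonian into $H_0+V(A)$, with

$$V(A)=J[\cos\varphi-\cos(\varphi-A)].$$

The two frames agree when the drive is off. We denote by $S[A]$ the propagator of the whole pulse in the interaction picture of $H_0$.

Let $|m\rangle$ and $E_0\le E_1\le\cdots$ be the eigenstates and energies of $H_0$. Put $\omega_{mj}=E_m-E_j$ and $b_{mj}=\langle m|\sin\varphi|j\rangle$. Let $P$ project on the lowest $d\ge2$ levels, with $d=3$ for STIRAP. We assume throughout that

1. $2n_g$ is not an integer;
2. the frequencies $\omega_{mj}$ with $j<d$ and $m>j$ are pairwise distinct.

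Given the first condition, the second holds for all $J$ outside a discrete set (see Methods).

We call a function *admissible* if it is smooth, has compact support, and its $n$th derivative is bounded by $C^{n+1}(n!)^{4/3}$ for some $C$ and all $n$. A standard example is the bump $\chi(s)\propto\exp\{-[s(1-s)]^{-3}\}$ on $[0,1]$, which we normalize to unit area.

Choose admissible complex envelopes $\Omega_1,\dots,\Omega_{d-1}$ supported in $[0,1]$. They define the ideal evolution

$$iG'(s)=h(s)G(s),\quad G(0)=P,\quad h=\tfrac12\sum_k\Omega_k|k\rangle\langle k-1|+\mathrm{h.c.} \tag{2}$$

We write $G=G(1)$. The corresponding physical pulse, of duration $T$ and with Rabi frequencies $\Omega_k(t/T)/T$, is

$$A_T(t)=-\frac1T\sum_k\mathrm{Re}\,\frac{\Omega_k(t/T)\,e^{-i\omega_{k,k-1}t}}{J\,b_{k,k-1}}. \tag{3}$$

**Theorem 1.** *Fix the envelopes and any $\tau_0>0$. There are constants $T_0$ and $C$ such that, for every $T\ge T_0$ and $\tau\ge\tau_0$, there is a real smooth tail $B$ supported in $[T,T+\tau]$ with*

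$$S[A_T+B]\,P=DG,\qquad \sup_t\,(|B|+|\dot B|)\le \frac{C}{\tau\,T^{2/3}}. \tag{4}$$

*Here $D$ is a diagonal unitary on the lowest $d$ levels, and $\|D-P\|\le CT^{-2/3}$.*

The final amplitude on every level $m\ge d$ is therefore zero. The phases in $D$ do not affect populations, and for gates they are absorbed by virtual $Z$ rotations.

For STIRSAP we use the invariant-based parametrization of Chen and Muga [20]. Fix $0<\zeta_0<\pi/2$ and put

$$\kappa(s)=\int_{-\infty}^s\chi,\qquad \theta=\tfrac\pi2\kappa(3s-1),\qquad \zeta=\zeta_0[\kappa(3s)-\kappa(3s-2)].$$

The pump and Stokes envelopes

$$\Omega_1=2(\zeta'\cos\theta+\theta'\cot\zeta_0\sin\theta),\qquad \Omega_2=2(\theta'\cot\zeta_0\cos\theta-\zeta'\sin\theta)$$

are admissible. Since $\zeta=\zeta_0$ wherever $\theta'\ne0$, substitution in Eq. (2) gives

$$G(s)|0\rangle=\cos\zeta\,(\cos\theta|0\rangle-\sin\theta|2\rangle)-i\sin\zeta\,|1\rangle .$$

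This state ends at $-|2\rangle$, and its intermediate population is at most $\sin^2\zeta_0$. By Theorem 1, **the corrected pulse transfers $|0\rangle$ to $|2\rangle$ with probability exactly one in the full circuit.**

*Construction of the tail.* Suppose a pulse $A$ approximates a gate $G$. Let $X=S[A]G^{-1}$ on the range of $P$, and write $X_j=X|j\rangle$ and $X_{mj}=\langle m|X|j\rangle$. We measure its error with a norm that weights high levels heavily:

$$\|\psi\|_\rho=\sum_{k\ge0}\frac{\rho^k\|\Lambda^k\psi\|}{(k!)^{3/2}},\qquad \varepsilon_\rho(X)=\sum_{j<d}\|Q_jX_j\|_\rho. \tag{5}$$

Here $\Lambda=H_0-E_0$, and $Q_j$ projects on the levels $m>j$.

One correction stage acts in a window $[t_0,t_0+\tau]$ and addresses the levels up to $N$. Put $\chi_\tau(t)=\tau^{-1}\chi((t-t_0)/\tau)$ and $\mathcal N=\{\pm\omega_{mj}:j<d,\ j<m\le N\}$. For $\nu\in\mathcal N$, define the multi-derivative pulse [8]

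$$F_\nu(t)=e^{-i\nu t}\prod_{\nu'\in\mathcal N\setminus\{\nu\}}\Big(1+\frac{i\partial_t}{\nu-\nu'}\Big)\chi_\tau(t). \tag{6}$$

Its transform $\int F_\nu e^{i\omega t}dt$ equals one at $\omega=\nu$ and vanishes on the rest of $\mathcal N$. The stage applies

$$B(t)=2\,\mathrm{Re}\sum_{j<d}\ \sum_{j<m\le N}\frac{iX_{mj}}{J\,b_{mj}X_{jj}}\,F_{\omega_{mj}}(t). \tag{7}$$

We then update $X$ and repeat with a larger $N$ in a shorter window. As in Ref. [10], the error is cancelled only at the final time.

**Theorem 2.** *For each $\tau_0>0$ there is an $\varepsilon_*>0$, depending only on $J,n_g,d,\tau_0$, with the following property. Let $A$ be a real admissible pulse of any duration, let $G$ be a unitary on the lowest $d$ levels, and suppose $\varepsilon=\varepsilon_2(S[A]G^{-1})\le\varepsilon_*$. For every $\tau\ge\tau_0$, a sequence of stages (7) forms a smooth tail $B$ of length $\tau$ such that*

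$$S[A+B]P=DG,\qquad \sup_t\,(|B|+|\dot B|)\le\varepsilon^{3/4}/\tau,$$

*with $D$ diagonal and unitary. After $n$ stages the error $\varepsilon_1$ is at most $\varepsilon^{(3/2)^n}$.*

Theorem 2 applies to any sufficiently accurate admissible pulse, including a numerically optimized one. Reaching an error $\Delta$ takes $O(\log\log(1/\Delta))$ stages, which address $O([\log(1/\Delta)]^{7/8})$ levels.

*Speed.* Take $\tau=T^{2/3}$ in Theorem 1. The tail then has amplitude $O(T^{-4/3})$, while the main pulse has amplitude of order $T^{-1}$. The relative costs in time and in amplitude are both $O(T^{-1/3})$.

In an ideal three-level system with both Rabi frequencies bounded by $\Omega_{\max}$, the minimal transfer time is $\sqrt2\pi/\Omega_{\max}$ [21]. Choose $\Omega_1=\Omega_2$ to be a smoothed rectangle of area $\sqrt2\pi$. Equation (2) is then a spin-1 rotation by $\pi$, which takes $|0\rangle$ to $|2\rangle$. The height of the rectangle can be arbitrarily close to $\sqrt2\pi$. Hence, for every $\xi>0$ and all sufficiently small $\Omega_{\max}$, the full transmon admits exact transfer in total time

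$$T+\tau\le(\sqrt2\pi+\xi)/\Omega_{\max}. \tag{8}$$

*Robustness.* Let $d=3$ and let the ideal protocol take $|0\rangle$ to $|2\rangle$. As in Ref. [5], give each tone a relative amplitude error $\eta_k$ and a frequency error, which we write as $\delta_k/T$. Also give the tail a relative amplitude error $\eta$. Collect these numbers in a vector $\lambda$ with $|\lambda|\le1$, and keep the tail designed for $\lambda=0$. The final population of $|2\rangle$ then satisfies

$$\sqrt{1-P_2(\lambda)}\le\sqrt{1-P_2^{\rm ideal}(\lambda)}+C\,|\lambda|\,T^{-2/3}, \tag{9}$$

where $P_2^{\rm ideal}$ is computed from Eq. (2) with the same errors in the tones. Robustness designed into the three-level pulses, for instance by composite phases [22], thus carries over. The additional term vanishes at the nominal point, and its slope tends to zero as $T$ grows.

## Discussion

We have shown that leakage, cross-coupling, Stark shifts and counter-rotating terms impose no error floor on STIRSAP in a generic transmon. Above a finite duration, the coherent error can be made zero. This replaces the residual errors of Refs. [5,6], and the exponentially small remainder of Ref. [11], by an identity that holds for the untruncated circuit.

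The result has three limitations. First, it concerns a closed system and does not reduce decoherence. Second, we have not evaluated $T_0$. Our estimate of it would be large deep in the transmon regime, because Eq. (7) divides by nearly parity-forbidden elements such as $b_{20}$. We therefore do not claim exact transfer at 32 ns, or an improvement on any measured fidelity. Third, the exact tail requires known device parameters and unbounded bandwidth, although each finite number of stages uses finitely many carriers. Driving the weak transitions by two-photon processes may lower the threshold.

## Methods

Below, $C$ and $c$ are positive constants that may change from line to line. They depend only on $J,n_g,d$ and, where $A_T$ occurs, on the envelopes.

### Spectrum and matrix elements

**Lemma 1.** *The energies are simple, $\omega_{m0}\ge cm^2$, and $E_{m+1}-E_m\ge c(m+1)$. For $j<d$ and $m>j$,*

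$$|b_{mj}|\ge e^{-Cm\log(m+1)}. \tag{10}$$

*Proof.* Write an eigenfunction as $e^{in_g\varphi}f(\varphi)$. Then $-f''+Uf=Ef$ with $U=-J\cos\varphi$, and $f(\varphi+2\pi)=e^{-2\pi in_g}f(\varphi)$. The function $f(-\varphi)$ solves the same equation with multiplier $e^{2\pi in_g}$, which is different by condition 1. The two solutions are therefore independent. It follows that $E$ is simple, and their Wronskian gives

$$f(0)f'(0)\ne0. \tag{11}$$

Let $e_m$ be the numbers $(l-n_g)^2$, $l\in\mathbb Z$, in increasing order. The spacings of their square roots alternate between two positive values with sum one. Thus $e_m=m^2/4+O(m+1)$ and $e_{m+1}-e_m\ge c(m+1)$. The min–max principle gives $|E_m-e_m|\le J$. Together with simplicity, this proves the spectral bounds.

Moreover, $\|[(\hat n-n_g)^2-e_m]|m\rangle\|\le2J$. Up to a phase, $|m\rangle$ is therefore within $O(1/m)$ of a charge state $\hat n=l_m$, where $|l_m|=m/2+O(1)$.

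Now let $f$ and $g$ correspond to $|j\rangle$ and $|m\rangle$. Put $p=\bar gf$, $W=\bar gf'-\bar g'f$, $\omega=\omega_{mj}$ and $\Sigma=E_m+E_j$. Both $p$ and $W$ are periodic. The eigenvalue equations give

$$W'=\omega p,\qquad p''=(2U-\Sigma)p+2\bar g'f',\qquad 2(\bar g'f')'=(2U-\Sigma)p'-\omega W,$$

and hence

$$p'''=2U'p+(4U-2\Sigma)p'-\omega W. \tag{12}$$

Multiply by $k\cos k\varphi$ and integrate by parts over one period. For $s_k=\langle m|\sin k\varphi|j\rangle$, this gives the hypervirial recurrence

$$(k^4-2\Sigma k^2+\omega^2)s_k=Jk\,[(2k+1)s_{k+1}+(2k-1)s_{k-1}], \tag{13}$$

with $s_0=0$ and $s_1=b_{mj}$.

Suppose $b_{mj}=0$. Then every $s_k$ vanishes, so $p$ is even. By Eq. (12), $W$ is odd. Thus $2\bar gf'=p'+W$ vanishes at $\varphi=0$, contradicting Eq. (11) for $f$ and $g$. So $b_{mj}\ne0$, and it suffices to prove Eq. (10) for large $m$.

Let $c_l$ be the charge amplitudes of $|j\rangle$, and fix $l_*$ with $c_{l_*}\neq0$. For $k=l_m-l_*$,

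$$\big|s_{|k|}\big|=\tfrac12|c_{l_*}-c_{2l_m-l_*}|+O(1/m)\longrightarrow\tfrac12|c_{l_*}|.$$

For large $m$ we have $1\le|k|\le m$. In this range the coefficients of Eq. (13) are $O(m^4)$, so $|s_{|k|}|\le(Cm^4)^m|b_{mj}|$. This proves Eq. (10). ∎

Related integrals of Mathieu functions are collected in Ref. [23], §28.28.

Two frequencies $\omega_{mj}$ and $\omega_{m'j'}$ with $j,j'<d$ are far apart when $m\ne m'$ and one of $m,m'$ is large. When $m=m'$, they differ by $|E_j-E_{j'}|$. Condition 2 therefore gives a spacing $\gamma>0$ between all the numbers $\pm\omega_{mj}$, independent of $N$.

The same argument shows that only finitely many pairs can coincide while $J$ stays bounded. Each frequency is analytic in $J$, because the energies are simple. As $J\to\infty$ [4,23],

$$\omega_{mj}=\sqrt{2J}\,(m-j)-\tfrac18(m-j)(m+j+1)+o(1),$$

so no two frequencies coincide identically. Condition 2 thus fails only on a discrete subset of $(0,\infty)$.

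### Weighted norms

Let $a_k=\rho^k/(k!)^{3/2}$ and $w_\rho(E)=\sum_ka_k|E|^k$. For a scalar or operator function of time, put $|f|_\rho(t)=\sum_ka_k\|f^{(k)}(t)\|$. For a bounded operator $Y$, put

$$\|Y\|_\rho=\sum_ka_k\big\|\partial_y^k(e^{i\Lambda y}Ye^{-i\Lambda y})\big\|_{y=0}.$$

Since $\binom kl a_k\le a_la_{k-l}$, the Leibniz rule gives

$$|fg|_\rho\le|f|_\rho|g|_\rho,\qquad \|Y\psi\|_\rho\le\|Y\|_\rho\|\psi\|_\rho.$$

Also $|\langle m|\psi\rangle|\,w_\rho(\omega_{m0})\le\|\psi\|_\rho$, and projections onto sets of levels do not increase $\|\psi\|_\rho$.

**Lemma 2.** *We have $\|S[A]\|_\rho\le\exp[J\int(e^{|A|_\rho}-1)dt]$. If $\alpha=\sup_t|B|_\rho\le1$ and $\beta=\int|B|_\rho\,dt\le1$, then $S[B]=1+S_1+S_2$, where*

$$\langle m|S_1|j\rangle=iJb_{mj}\!\int\! B\,e^{i\omega_{mj}t}dt,\qquad \|S_1\|_\rho\le J\beta,\qquad\|S_2\|_\rho\le C\beta(\alpha+\beta).$$

*Proof.* Expanding $V=-\frac J2(e^{-iA}-1)e^{i\varphi}+\mathrm{h.c.}$ gives

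$$|V|_\rho\le J(e^{|A|_\rho}-1),\qquad |V+JA\sin\varphi|_\rho\le J(e^{|A|_\rho}-1-|A|_\rho).$$

Write the Dyson series with all time integrals over the real line. Conjugation by $e^{i\Lambda y}$, followed by a shift of the integration variables, replaces $A(t)$ by $A(t-y)$. All derivatives in $y$ therefore act on $V(A(t-y))$. By the Leibniz rule, the $n$th Dyson term has norm at most $(\int|V|_\rho dt)^n/n!$. Summing proves the first bound.

For the second statement, let $S_1$ be the part of the first Dyson term coming from $-JB\sin\varphi$. The rest of that term has norm at most $C\alpha\beta$. The higher terms sum to at most $C\beta^2$. ∎

**Lemma 3.** *(a) $\|\psi\|_2\le2\|\psi\|^{8/9}\|\psi\|_{108}^{1/9}$.*

*(b) If $\psi$ is supported on the levels $m>N$ and $1\le\rho-\sigma<\rho\le2$, then*

$$\|\psi\|_{\rho-\sigma}\le Ce^{-c\sigma N^{4/3}}\|\psi\|_\rho.$$

*Proof.* (a) Hölder's inequality gives $\|\Lambda^k\psi\|\le\|\psi\|^{8/9}\|\Lambda^{9k}\psi\|^{1/9}$. Since $(9k)!\le9^{9k}(k!)^9$, the last factor is at most $4^{-k}(k!)^{3/2}\|\psi\|_{108}^{1/9}$. Multiply by $2^k/(k!)^{3/2}$ and sum.

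(b) Put $E=\omega_{N+1,0}\ge cN^2$ and $l=\lfloor\frac12(E/e)^{2/3}\rfloor$. The terms with $k\ge l$ gain a factor $(1-\sigma/\rho)^k\le e^{-\sigma l/2}$ when $\rho$ is lowered to $\rho-\sigma$. For $k<l$, use

$$\|\Lambda^k\psi\|\le E^{-l}\|\Lambda^{k+l}\psi\|,\qquad a_k/a_{k+l}\le(2l)^{3l/2}\le(E/e)^l.$$

These terms sum to at most $e^{-l}\|\psi\|_\rho$. Finally, $l\ge cN^{4/3}-1$. ∎

### One correction stage

**Lemma 4.** *Let $X$ be an isometry defined on the range of $P$. Let $N\ge d$, $1\le\rho-\sigma<\rho\le2$, $\varepsilon=\varepsilon_\rho(X)$ and $\bar\tau=\min(\tau,1)$. There is a constant $C_0$ such that, with*

$$K=\exp\{C_0[N\log(N/\bar\tau)+\bar\tau^{-6}]\},$$

*the condition $K\varepsilon\le1$ implies that the pulse (7) satisfies*

$$\sup_t|B|_\rho\le K\varepsilon/\tau,\qquad \varepsilon_{\rho-\sigma}(S[B]X)\le K^2\varepsilon^2+K\varepsilon\,e^{-c\sigma N^{4/3}}. \tag{14}$$

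*Proof.* We first bound the entries above the diagonal. For $l<d$, the upper-left $l\times l$ block of $X$ has squared Frobenius norm at least $l-\varepsilon^2$. Every row of an isometry has norm at most one. Hence $|X_{il}|\le\varepsilon$ for $i<l$. It follows that

$$X_j=X_{jj}|j\rangle+Y_j,\qquad \|Y_j\|_\rho\le C\varepsilon,\qquad|X_{jj}|^2\ge1-d\varepsilon^2. \tag{15}$$

In particular, $|X_{jj}|\ge1/2$ if $C_0$ is large.

We next bound the pulse. Admissibility of $\chi$ and the inequality $(k+l)!\le2^{k+l}k!\,l!$ give

$$|\chi_\tau^{(l)}|_\rho\le\frac1\tau\Big(\frac C{\bar\tau}\Big)^{l+1}(l!)^{4/3}\sum_k\frac{(C/\bar\tau)^k}{(k!)^{1/6}}.$$

The sum is at most $2\exp(C\bar\tau^{-6})$, because $x^k/(k!)^{1/6}\le2^{-k}e^{(2x)^6/6}$. Equation (6) has fewer than $2dN$ factors, so

$$|F_\nu|_\rho\le w_\rho(\nu)\,(1+1/\gamma)^{2dN}\max_{l\le2dN}|\chi_\tau^{(l)}|_\rho.$$

Equation (7) has at most $dN$ terms, and each obeys $|X_{mj}|\,w_\rho(\omega_{mj})\le\varepsilon$. Using Eq. (10), we obtain

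$$\alpha\le K_1\varepsilon/\tau,\qquad\beta\le K_1\varepsilon,$$

where $K_1$ has the same form as $K$ with some constant $C_1$. Taking $C_0$ large makes $K$ exceed $K_1/\bar\tau$ by any required fixed factor. Then $\alpha,\beta\le1$, and Lemma 2 gives

$$S[B]X_j=\big(X_j+X_{jj}S_1|j\rangle\big)+S_1Y_j+S_2X_j.$$

The last two terms have $\rho$-norm at most $CK_1^2\varepsilon^2/\bar\tau$.

By Eqs. (6) and (7), $\int Be^{i\omega_{mj}t}dt=iX_{mj}/(Jb_{mj}X_{jj})$ for $j<m\le N$. The bracket therefore has no component on these levels. Its projection by $Q_j$ is supported on $m>N$ and has $\rho$-norm at most $CK_1\varepsilon$. Applying Lemma 3(b) and summing over $j$ proves Eq. (14). ∎

### Proof of Theorem 2

If $\varepsilon=0$, take $B=0$ and use Eq. (15). Otherwise, for $n\ge0$ put

$$r_n=\frac1{(n+1)(n+2)},\qquad L_n=\Big(\frac32\Big)^n\log\frac1\varepsilon,\qquad N_n=\lceil L_n^{7/8}\rceil.$$

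Stage $n$ uses the cutoff $N_n$, a window of length $r_n\tau$, and $\sigma=r_n$. Start from $\rho_0=2$ and set $\rho_{n+1}=\rho_n-r_n$. Since $\sum_nr_n=1$, the consecutive windows have total length $\tau$, and $\rho_n>1$.

The sequence $L_n$ grows geometrically, while $1/r_n$ grows quadratically. Also $N_n\log N_n=o(L_n)$ and $N_n^{4/3}\ge L_n^{7/6}$. We can therefore choose $\varepsilon_*$ so small that, for all $n$ and all $\tau\ge\tau_0$,

$$L_n\ge4,\qquad N_n\ge d,\qquad \max(K_n,1/r_n)\le e^{L_n/8},\qquad c\,r_nN_n^{4/3}\ge L_n.$$

Here $K_n$ is the value of $K$ at stage $n$.

Suppose the error $\varepsilon_{\rho_n}$ before stage $n$ is at most $e^{-L_n}$, as it is for $n=0$. By Eq. (14), the error $\varepsilon_{\rho_{n+1}}$ after the stage is at most

$$e^{-7L_n/4}+e^{-15L_n/8}\le e^{-L_{n+1}}.$$

The induction therefore continues. The pulse $B_n$ of this stage satisfies $\sup_t|B_n|_1\le e^{-3L_n/4}/\tau$.

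The $B_n$ occupy consecutive windows, and each of their derivatives tends uniformly to zero as $n\to\infty$. Thus $B=\sum_nB_n$ is smooth, including at its endpoint, and $|B|+|\dot B|\le|B|_1\le\varepsilon^{3/4}/\tau$.

For real pulses, Duhamel's formula gives

$$\|S[B]-S[\tilde B]\|\le J\int|B-\tilde B|\,dt. \tag{16}$$

The propagators of the partial sums therefore converge in norm to $S[B]$. Consequently $Q_jS[B]X_j=0$ for every $j<d$. By Eq. (15) with zero error, $S[B]X$ is a diagonal unitary $D$. Hence $S[A+B]P=S[B]S[A]P=DG$. ∎

### Proof of Theorem 1

We begin with a standard averaging argument (compare Ref. [24]). Take $T\ge1$. Let $V_I(t)$ and $S(t)$ be the interaction-picture Hamiltonian and propagator for $A_T$, and put

$$Z(t)=\int_0^t\big[V_I(t')P-T^{-1}h(t'/T)\big]dt'.$$

We have $V=-JA_T\sin\varphi+O(T^{-2})$. By Eq. (3) and condition 2, the resonant terms of the linear part, acting on the range of $P$, sum to $h/T$. All other terms oscillate at frequencies bounded away from zero. Since $\sum_m|b_{mj}|^2\le1$, one integration by parts gives $\|Z(t)\|\le C/T$ on $[0,T]$.

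Next,

$$\frac d{dt}\big[S(t)^{-1}G(t/T)\big]=iS(t)^{-1}\dot Z(t)\,G(t/T).$$

The operators $S^{\pm1}$ and $G(t/T)$ are bounded uniformly in $T$, and their time derivatives are $O(1/T)$. A second integration by parts gives

$$\|S(t)P-G(t/T)\|\le C/T\qquad(0\le t\le T). \tag{17}$$

Admissibility gives $|A_T|_{108}\le C/T$, so $\|S[A_T]\|_{108}\le C$ by Lemma 2. For $X=S[A_T]G^{-1}$, the vector $X_j-|j\rangle$ thus has ordinary norm at most $C/T$ and $108$-norm at most $C$. Lemma 3(a) yields

$$\varepsilon_2(X)\le CT^{-8/9}.$$

Choose $T_0$ so that the right side is at most $\varepsilon_*$ for $T\ge T_0$. Theorem 2 then gives Eq. (4). Finally, Eqs. (16) and (17) give $\|D-P\|\le J\int|B|\,dt+C/T\le CT^{-2/3}$. ∎

### Proof of the robustness bound

The errors in the tones replace $\Omega_k$ and $\bar\Omega_k$ by $(1+\eta_k)e^{-i\delta_ks}\Omega_k$ and $(1+\eta_k)e^{i\delta_ks}\bar\Omega_k$. Let $G_\lambda$ be the resulting ideal gate. Let $\psi_\lambda$ be the actual state at time $T$, starting from $|0\rangle$.

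Both are analytic in $\eta_k$ and $\delta_k$. The proof of Eq. (17) did not use unitarity, so it holds uniformly for complex parameters of modulus at most two. Cauchy's estimate, applied to $\psi_\lambda-G_\lambda|0\rangle$, gives

$$\psi_\lambda-\psi_0=(G_\lambda-G)|0\rangle+O(|\lambda|/T).$$

In particular, $\|\psi_\lambda-\psi_0\|\le C|\lambda|$.

Put $R=1-|2\rangle\langle2|$. We have $RG|0\rangle=0$, and $RS[B]\psi_0=0$ by Theorem 1. Also $\|S[B]-1\|\le CT^{-2/3}$ by Eq. (16). Therefore

$$RS[B]\psi_\lambda=R(\psi_\lambda-\psi_0)+R(S[B]-1)(\psi_\lambda-\psi_0)=RG_\lambda|0\rangle+O(|\lambda|T^{-2/3}).$$

By Eq. (16), replacing $B$ by $(1+\eta)B$ adds at most $C|\eta|T^{-2/3}$. Taking norms proves Eq. (9). ∎

**Data availability.** No experimental or numerical data were generated.
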